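\documentclass[10pt]{iopart}
\usepackage{amsfonts}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title[Spin systems on trees of cells]{Spin systems on trees of cells:\\ The optimal Bethe-Peierls lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ising ferromagnet on Bethe lattices built from arbitrary finite cells of the $d$-dimensional cubic lattice. This family contains the ordinary Bethe lattice and the hypercubic Bethe lattice of Mozeika and Coolen, and we show that both overestimate the true critical temperature by an amount of order $1/d$. We construct a lattice of staggered bricks for which the error is only of order $d^{-4}$, and prove that this is optimal: for all $d\geq2$ and all cells, of any size and shape, the error is at least $cd^{-4}$, with $c>0$ a universal constant. The remaining error can be removed in every dimension by using cells cut from a torus, and we determine the rate of convergence.
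\end{abstract}

\section{Introduction}

The Ising ferromagnet on the cubic lattice $\Z^d$ is the standard model of magnetic ordering. Its spins $s_x\in\{-1,1\}$ have the Boltzmann weight $\rme^{-\beta E(s)}$, with $E(s)=-\sum_{\langle xy\rangle}s_xs_y$, and for $d\geq2$ they order below a critical temperature $T_c=1/\beta_c$. A closed formula for $T_c$ is known only for $d=2$ \cite{Onsager}. It is therefore common to replace $\Z^d$ by a graph with the same coordination number $2d$ on which averages can be computed by recursion.

The simplest such graph is the Bethe lattice, which has no loops and gives upper bounds on $T_c$ and on the magnetisation \cite{Fisher,Krinsky}. Mozeika and Coolen \cite{MC} restored many short loops by joining $d$-dimensional hypercubes at their corners. They solved this model for $d=2,3,4$, and found its critical temperature to lie between the true value and the Bethe value. Husimi lattices with growing blocks have been used for numerical extrapolation \cite{Monroe,RO}. Loop corrections \cite{MR} and the cluster variation method \cite{Dominguez,CVM} give good estimates, and in the cases compared in \cite{Dominguez} they reproduce the first terms of the formal $1/d$ expansion of Fisher and Gaunt \cite{FG}. However, these estimates come without proved error bounds. Rigorous bounds on $T_c$ can be obtained by other means \cite{Simon,Lieb,Qiu}. Comparisons between a graph and its covers are known for partition functions \cite{Ruozzi} and, in strict form, for percolation thresholds \cite{MS}. To our knowledge, none of these works determines how accurate a lattice of the type introduced in \cite{MC} can be.

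In this paper we answer that question. Any partition $\cP$ of the bonds of $\Z^d$ into finite cells defines a tree of cells, with a critical temperature $T_c(\cP)$. We prove that there are constants $c,C>0$, independent of $d$, such that for all $d\geq2$
\begin{eqnarray}
T_c(\cP)-T_c\geq c\,d^{-4}&\qquad&\mbox{for every }\cP,\label{res:all}\\
T_c(\cP)-T_c\leq C d^{-4}&&\mbox{for staggered bricks of side }d^4,\label{res:brick}\\
c/d\leq T_c(\cP)-T_c\leq C/d&&\mbox{for the hypercubes of \cite{MC}}.\label{res:cube}
\end{eqnarray}
Thus the error of \cite{MC} can be reduced by a factor of order $d^3$, and by no more. In particular, the critical temperature of a tree of cells does not tend to $T_c$ as the cells grow, in any dimension. We also give solvable lattices, built from tori, whose critical temperatures do converge to $T_c$.

The proofs make the following picture precise. The squares that are lost on the walls between cells act on the correlations as an attractive potential, of strength $d^{-2}$ relative to the hopping term. A wall always binds, and the binding energy is the square of this strength.

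\section{Spin systems on trees of cells and the Bethe-Peierls method}

\subsection{Cavity equations}\label{sec:cavity}

Let $\cP$ be a partition of the bonds of $\Z^d$, or of a large torus, into finite connected sets $\nu$, called cells. We write $x\in\nu$ if $x$ is an end of a bond of $\nu$. Sites and cells form a bipartite factor graph, whose universal cover is a factor tree. Placing a copy of the corresponding cell on each factor node of this tree gives a lattice $\B(\cP)$ in which every site has $2d$ neighbours. Single bonds give the Bethe lattice. The cubes $2z+\{0,1\}^d$ and $2z+(1,\ldots,1)+\{0,1\}^d$, with $z\in\Z^d$, give the lattice of \cite{MC}.

As in \cite{MC}, the field $h_{\nu x}$ that cell $\nu$ exerts on site $x$ obeys $h=F(h)$, where
\begin{equation}
\fl F_{\nu x}(h)=\frac12\sum_{s_x}s_x\log\sum_{\{s_y,\,y\in\nu\setminus x\}}\exp\Big(-\beta E_\nu(s)+\sum_{y\in\nu\setminus x}s_y\sum_{\lambda\ni y,\,\lambda\neq\nu}h_{\lambda y}\Big)
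\end{equation}
and $E_\nu$ is the energy of the cell. By the Griffiths-Kelly-Sherman (GKS) inequalities, $F$ is monotone on non-negative fields. Its iteration from $h=+\infty$ gives the plus state, with magnetisations $\tanh\sum_{\nu\ni x}h_{\nu x}$. We define $\beta_c(\cP)=1/T_c(\cP)$ as the infimum of those $\beta$ for which they do not all vanish. The linearisation of $F$ at $h=0$ is
\begin{equation}
(Ah)_{\nu x}=\sum_{y\in\nu\setminus x}G_\nu(x,y)\sum_{\lambda\ni y,\,\lambda\neq\nu}h_{\lambda y},
\end{equation}
where $G_\nu(x,y)=\langle s_xs_y\rangle$ in the isolated cell. We need two criteria.

First, suppose that $Av\geq\rho v$ with $\rho>1$, for a non-zero $v\geq0$ that is finitely supported or periodic. Then $F(\epsilon v)\geq\epsilon v$ for small $\epsilon$, so the iterates from $+\infty$ stay above $\epsilon v$ and the system is ordered. The non-zero entries of $A$ increase strictly with $\beta$. Hence for $\beta<\beta_c(\cP)$ every finite principal submatrix of $A$ has spectral radius less than one.

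Second, $\B(\cP)$ is paramagnetic if its zero-field susceptibility is finite. Indeed, plus boundary conditions act as fields of at most $2d\beta$ on the outermost sites of a finite portion of the lattice. By the Griffiths-Hurst-Sherman (GHS) inequality \cite{GHS}, the magnetisation at $x$ is then at most $2d\beta\sum_y\langle s_xs_y\rangle$, with free correlations summed over these sites. This is the tail of a convergent series.

Free correlations on $\B(\cP)$ are products of the $G_\nu$ along the factor tree, so the susceptibility is a geometric series in $A$. For periodic $\cP$ it follows that $\beta_c(\cP)$ is the point where the finite matrix by which $A$ acts on periodic fields has spectral radius one.

\subsection{Correlation inequalities}

We write $t=\tanh\beta$ and $G(x,y)=\langle s_xs_y\rangle$, in zero field and with free boundary conditions. In any finite ferromagnet the connected four-point function $U$ satisfies
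\begin{equation}
\fl -2\sum_zG(x,z)G(y,z)G(u,z)G(v,z)\leq U(x,y,u,v)\leq-2G(x,u)G(y,u)G(v,u).\label{eq:U}
\end{equation}
The first inequality is Aizenman's tree bound \cite{Aizenman}. The second is the GHS inequality for the system with $s_u$ frozen to $+1$.

On $\Z^d$ we put $G(x)=G(0,x)$ and $\chi=\sum_xG(x)$. For $\beta<\beta_c$ the function $G$ decays exponentially, and $\chi$ increases continuously to infinity as $\beta\uparrow\beta_c$ \cite{ABF,Simon}. The Messager-Miracle-Sol\'e (MMS) inequalities \cite{MMS} state that $G(ne_1)$ decreases with $n\geq0$, and that $G(|x|_1e_1)\leq G(x)\leq G(|x|_\infty e_1)$.

Let $D$ be the positive lattice Laplacian, so that $\langle f,Df\rangle=\sum_{\langle uv\rangle}(f(u)-f(v))^2$ and $\hat D(k)=2\sum_j(1-\cos k_j)$. The infrared bound \cite{FSS} reads $0\leq\hat G\leq1/(\beta\hat D)$ for $\beta<\beta_c$. Together with Onsager's result for $d=2$ it gives $\beta_c\leq1/d$. Since also $\hat G\leq\chi$, we have the operator inequality
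\begin{equation}
0\leq G\leq2(\beta D+1/\chi)^{-1}.\label{eq:IR}
\end{equation}
Finally, for a box $Q=[-R,R]^d$ in $\Z^d$ or in a larger torus, the Simon-Lieb inequality \cite{Simon,Lieb} gives
\begin{equation}
G(0,z)\leq G_Q(0,z)+t\sum_{x\in Q,\ y\notin Q,\ x\sim y}G_Q(0,x)G(y,z).\label{eq:SL}
\end{equation}
(The case $z\in Q$ follows from the usual one by attaching an extra spin to $z$.) For $R=0$ we find $\chi\leq1+2dt\chi$. Hence $\beta_c\geq1/(2d)$, and $t\geq1/(4d)$ whenever $2\leq\chi<\infty$.

\subsection{Closing links}

We will pass between $\B(\cP)$ and the original lattice one bond at a time. Consider a finite graph with weight $\prod_{e=uv}(1+t_es_us_v)$, where $0<t_e\leq1$. Certain bonds, called links, can be closed (present) or open (absent). Let $G$ refer to the graph without its open links. Each site has a source $\eta_u\geq0$, and each open link carries two fields $h_{u\to v},h_{v\to u}\geq0$. We put $H_u=\eta_u+\sum_vh_{v\to u}$ and $m=GH$, and call the fields {\em admissible} if
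\begin{equation}
h_{v\to u}\geq t_e(m_v-h_{u\to v})\label{eq:adm}
\end{equation}
for both orientations of every open link. With equality these are the linearised cavity equations. Note that (\ref{eq:adm}) remains true if $m$ is lowered while the two fields are kept.

Let $G$ and $G'$ be the correlations before and after closing $e=uv$, and put $g_u=G(\cdot,u)$ and $q=G(u,v)$. Inserting the factor $1+t_es_us_v$ gives
\begin{equation}
\fl G'(x,y)=G(x,y)+\frac{t_e}{1+t_eq}\Big[g_u(x)g_v(y)+g_v(x)g_u(y)+U(x,y,u,v)\Big].\label{eq:bond}
\end{equation}

We call a plaquette (an elementary square) {\em cut} if its four bonds are not all in one cell. We assign it to the lexicographically last of the corners at which its two bonds belong to different cells, and let $N(x)$ be the number of cut plaquettes assigned to $x$. Our first comparison is that for $\beta<\beta_c(\cP)$ and $\beta\leq1/d$, the correlations of the original lattice obey
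\begin{equation}
\langle Vf,GVf\rangle\leq\langle f,Vf\rangle,\qquad V=t^4N/6,\label{eq:close}
\end{equation}
for all finitely supported $f$.

To prove this, take a finite set $\Lambda$ of cells and make them disjoint, so that a site $x$ has one copy $x_\nu$ for each cell of $\Lambda$ containing it. Join the copies of each site in a chain by open links with $t_e=1$, and put $\eta=1$. By section \ref{sec:cavity}, the equations $o=o^0+A_\Lambda o$, with $A_\Lambda$ the restriction of $A$ to $\Lambda$ and $o^0_{\nu x}=\sum_{y\in\nu}G_\nu(x,y)$, have a positive solution. Let $h_{v\to u}$ be the sum of $o$ over the copies on the same side of the link as $v$. Then $m=\sum_\lambda o_{\lambda x}$ at every copy of $x$, and (\ref{eq:adm}) holds with equality.

We now close the links one by one, taking the sites in lexicographic order. Suppose that the fields are admissible and that $e=uv$ is next. Let $H^0$ be $H$ without the two fields of $e$, and let $a=GH^0$. Then (\ref{eq:adm}) gives $h_{v\to u}\geq a_v$ and $h_{u\to v}\geq a_u$, so that $m\geq a+a_vg_u+a_ug_v$. Averaging the upper bound in (\ref{eq:U}) over $u$ and $v$, and using (\ref{eq:bond}), we obtain
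\[
G'H^0\leq a+\frac{(a_v-qa_u)g_u+(a_u-qa_v)g_v}{1+q},\qquad G'(\cdot,u)=\frac{g_u+g_v}{1+q}.
\]
We discard the fields of $e$ and increase $\eta_u$ by $\gamma=q(a_u+a_v)$. The new vector $m'=G'H^0+\gamma G'(\cdot,u)$ satisfies
\[
m'\leq a+a_vg_u+a_ug_v\leq m,
\]
so the remaining fields are admissible. Moreover $m'_u=(a_u+a_v)/(1+q)+\gamma\leq2(a_u+a_v)$, and therefore $\gamma\geq qm'_u/2$.

Each cut plaquette assigned to $x$, with all its bonds in $\Lambda$, is completed by exactly one link $e=uv$ at $x$. Just before that it forms a path of four bonds from $u$ to $v$, apart from closed links. Suppose that $e$ completes $n\leq2d^2$ plaquettes. Each of them shares a bond with at most $4d$ of the others, and no two share more than one bond. The random-cluster representation of the model dominates bond percolation of density $t$ \cite{Grimmett}. The second moment method for these $n$ paths then gives
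\[
q\geq\frac{nt^4}{1+4dt^3+nt^4}\geq\frac{nt^4}{3}.
\]
Since $m$ never increases, at the end we have a positive vector with $m\geq G_\Lambda V_\Lambda m$. Here $G_\Lambda$ is the correlation of the union of the cells, and $V_\Lambda$ counts only plaquettes within $\Lambda$. By the Perron-Frobenius theorem $\|V_\Lambda^{1/2}G_\Lambda V_\Lambda^{1/2}\|\leq1$. Letting $\Lambda$ exhaust the lattice proves (\ref{eq:close}).

There is a useful special case. Suppose that $N$ is periodic with mean $\bar N$, and that $\chi<\infty$. We take for $f$ the indicator of a large box, or of the whole torus, and use $\hat G\geq0$ to keep only the term $k=0$. This gives
\begin{equation}
\chi\leq6/(t^4\bar N).\label{eq:mean}
\end{equation}

\subsection{Opening links}

For a comparison in the other direction, partition the sites of $\Z^d$ periodically into finite connected blocks. The cells of $\cP$ are the blocks, with all their inner bonds, and the single bonds between blocks. The latter are now the links, with $t_e=t$. Let $G_e$ be the correlation of $\Z^d$ without $e=uv$, and define
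\begin{equation}
W_e(z)=5t\,G_e(u,z)G_e(v,z),\qquad W=\sum_{{\rm links}\ e}W_e.
\end{equation}
We claim that for $\beta<\beta_c$
\begin{equation}
\|W^{1/2}GW^{1/2}\|<1\quad\Longrightarrow\quad\beta\leq\beta_c(\cP).\label{eq:open}
\end{equation}

Truncating periodic functions to large boxes shows that the same norm bound holds on periodic functions. Hence $\varphi=\sum_{n\geq0}(GW)^nG1$ converges, and $\varphi=G(1+W\varphi)$. We take a finite union of blocks with all its links closed, and open the links one by one. We will maintain admissibility, the bound $m\leq\varphi$, and $\eta=1+\sum_{e\ {\rm closed}}W_e\varphi$. These hold initially by GKS.

Let $e=uv$ be the next link. Let $H$ be the current total field, $m'=G'H$, and $a=GH\leq m'\leq\varphi$. The lower bound in (\ref{eq:U}), with (\ref{eq:bond}), gives
\[
m'\geq a+\frac{t}{1+tq}(a_vg_u+a_ug_v)-2t\,G[g_ug_v\varphi].
\]
We open $e$, subtract $W_e\varphi$ from $\eta$, and set $h_{v\to u}=ta_v/(1-tq)$ and $h_{u\to v}=ta_u/(1-tq)$. The new vector is
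\[
m=a+h_{v\to u}g_u+h_{u\to v}g_v-G[W_e\varphi].
\]
By GKS we have $G'(u,y)\geq tG'(v,y)$, so $ta_v\leq m'_u\leq\varphi_u$. Since $t\leq1/2$,
\[
h_{v\to u}-\frac{ta_v}{1+tq}=\frac{2t^2qa_v}{1-t^2q^2}\leq3tq\varphi_u,
\]
and likewise with $u$ and $v$ exchanged. Now $q(\varphi_ug_u+\varphi_vg_v)\leq G[g_ug_v\varphi]$ and $W_e\geq5tg_ug_v$. It follows that $m\leq m'$, so the older links remain admissible. The new link is admissible too, because $m_v-h_{u\to v}\leq a_v+qh_{v\to u}=a_v/(1-tq)$.

When all links are open, $G$ consists of the correlations of the isolated blocks, and $\eta=1$. Iterating (\ref{eq:adm}) shows that $m_x$ dominates the sum, over non-backtracking sequences of links, of the products of block correlations and factors $t$. As the union of blocks grows, this sum tends to the susceptibility of $\B(\cP)$ at $x$. That susceptibility is thus at most $\varphi_x<\infty$, which proves (\ref{eq:open}).

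\section{Ising models on trees of cells}

\subsection{Arbitrary cells in fixed dimension}\label{sec:fixed}

We first show that for each $d\geq2$ there is a $\beta_0<\beta_c$ with $\beta_c(\cP)\leq\beta_0$ for all partitions $\cP$ of $\Z^d$.

Colour red all bonds of the cells that meet a given large box, and colour the other bonds blue. Let $S$ be the set of sites with more than $d$ red bonds. It is finite and contains the box. Consider a boundary bond $xy$, with $x\in S$ and $y\notin S$. If it is red, at least $d-1$ blue bonds at $y$ are perpendicular to it. If it is blue, the same holds for the red bonds at $x$. Hence
\begin{equation}
\mbox{every boundary bond of $S$ lies in at least $d-1$ cut plaquettes.}\label{eq:S}
\end{equation}

Fix $R\geq2$ and take the box larger than $R$. By sliding a cube of side $R$ out of $S$ we find a position where $S$ fills between $1/4$ and $3/4$ of it. Join all pairs of its sites by paths that change the coordinates in order. Each bond is used at most $R^{d+1}$ times, so the cube contains at least $\frac3{16}R^{d-1}$ boundary bonds. The concentric cube $Q$ of side $R+2$ therefore has $\sum_{x\in Q}N(x)\geq\frac3{64}R^{d-1}$. From (\ref{eq:close}) with $f=\ind_Q$, and MMS, we obtain
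\begin{equation}
t^4R^{d-1}G\big(d(R+1)e_1\big)\leq128\qquad\mbox{if }\beta<\beta_c(\cP),\ \beta\leq\beta_c.\label{eq:test}
\end{equation}

At $\beta_c$, however, $n^{d-1}G(ne_1)$ is unbounded. For $d=2$ this follows from Wu's result $G(ne_1)\asymp n^{-1/4}$ \cite{Wu}. For $d\geq3$, Duminil-Copin and Panis \cite[Theorem 1.3]{DP} proved that at $\beta_c$, for large $n$,
\[
G(ne_1)\geq c_d\Big[\sum_{|x|_\infty\leq4n}G(x)+n^{d-2}\sum_{k=0}^{4n}(k+2)G(ke_1)\Big]^{-1}.
\]
If $G(ne_1)$ were $O(n^{1-d})$, the bracket would be $O(n^{d-2}\log n)$ by MMS, which is a contradiction.

We can thus choose $R$, depending only on $d$, such that the left-hand side of (\ref{eq:test}) exceeds $128$ at $\beta_c$. As an increasing limit of finite-volume correlations, $G$ is left-continuous in $\beta$. So the same is true at some $\beta_0<\beta_c$, and $\beta_c(\cP)\leq\beta_0$ for every $\cP$.

On the other side, Fisher's bound \cite{Fisher} states that correlations are at most the sum of $t^{\rm length}$ over self-avoiding paths. It gives $\tanh\beta_c(\cP)\geq1/(2d-1)$, and hence $T_c(\cP)\leq2d-1$. Consequently it suffices to prove (\ref{res:all})--(\ref{res:cube}) for large $d$. In the next three subsections $d$ is large, and $c,C$ denote positive constants independent of $d$ and $\cP$. We use the following estimates, derived in \ref{app:G} for $\beta<\beta_c$:
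\begin{eqnarray}
\fl G(e_1)\leq C/d,\qquad G(z)\leq C/d^2\ \mbox{ for }|z|_1=2,\qquad\sum_{|z|_1\geq2}G(z)^2\leq C/d^2,\label{eq:small}\\
\fl d(\beta_c-\beta)\leq1/\chi\leq2d(\beta_c-\beta),\label{eq:chi}\\
\fl \hat G(k)\geq\chi/2\qquad\mbox{if }\hat D(k)\leq d/(4\chi)\mbox{ and }\chi\leq d^6.\label{eq:band}
\end{eqnarray}

\subsection{Hypercubic cells}

For the lattice of \cite{MC} all row sums of $A$ are equal, and the critical point is given by $\sum_{y\neq x}G_\nu(x,y)=1$. By Fisher's bound this sum is strictly less than $dt/(1-(d-1)t)$, which equals one at the Bethe point $t=1/(2d-1)$. With section \ref{sec:fixed}, this proves for all $d\geq2$ the strict ordering of the three critical temperatures that was observed in \cite{MC} for $d\leq4$.

A plaquette in directions $i,j$ with lowest corner $x$ lies in a cell exactly when $x_i$ and $x_j$ have the same parity. Half of the plaquettes are therefore cut, and $\bar N=d(d-1)/4$. Equation (\ref{eq:mean}) gives $\chi\leq Cd^2$ up to $\beta_c(\cP)$. By (\ref{eq:chi}) we get $\beta_c-\beta_c(\cP)\geq c/d^3$, so $T_c(\cP)-T_c\geq c/d$. The infrared bound gives $T_c\geq2d-1-C/d$ (see \ref{app:G}), which completes the proof of (\ref{res:cube}). The same argument applies to the ordinary Bethe lattice.

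\subsection{Arbitrary cells in high dimension}

In \ref{app:walls} we show that there is a universal constant $\kappa>0$ with the following property. For every $\cP$ and every $0<b\leq\kappa^2$ there is an $f\in\ell^2(\Z^d)$, with $\hat f$ supported in $\{\hat D\leq b\}$, such that
\begin{equation}
\langle f,Nf\rangle>\kappa d\sqrt b\,\|f\|^2.\label{eq:walls}
\end{equation}

Let $\beta<\beta_c(\cP)$ be such that $d^2\leq\chi\leq d^6$, and put $b=d/(4\chi)$. Equation (\ref{eq:close}) is equivalent to $\|G^{1/2}VG^{1/2}\|\leq1$. Hence, by (\ref{eq:band}), the function in (\ref{eq:walls}) satisfies
\[
\langle f,Vf\rangle\leq\|G^{-1/2}f\|^2\leq2\|f\|^2/\chi=8b\|f\|^2/d.
\]
Comparing the two bounds gives $\sqrt b\geq\kappa d^2t^4/48\geq c/d^2$, that is, $\chi\leq Cd^5$. Since $\chi$ is continuous and $Cd^5<d^6$, this bound persists up to $\beta_c(\cP)$. Now (\ref{eq:chi}) gives $\beta_c-\beta_c(\cP)\geq cd^{-6}$, and with $\beta_c\leq1/d$ we obtain (\ref{res:all}).

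\subsection{Staggered bricks}\label{sec:bricks}

We use a version of Lebesgue's brick tiling \cite{Lebesgue}. Let $M=d^3$ and $L=dM$. We build a periodic tiling of $\Z^j$ by cubes of side $L$, with colours $0,\ldots,j$, such that distinct cubes of equal colour are at $\ell^\infty$ distance greater than $M$. For $j=0$ there is a single brick. To pass from $j$ to $j+1\leq d$, define the heights
\[
z_i=L\lfloor i/(j+1)\rfloor+M\,(i\ {\rm mod}\ (j+1)),\qquad i\in\Z.
\]
Over a brick $B$ of colour $a$ we stack the bricks $B\times[z_i,z_i+L)$ with $i\equiv a$ mod $(j+1)$, and give them the colours $i$ mod $(j+2)$. Two new bricks of equal colour either have the same $i$, and then their bases are far apart, or they have $i'\geq i+j+2$, and then $z_{i'}\geq z_i+L+M$. This completes the construction.

Take the $d$-dimensional bricks as blocks, and let $n(x)$ be the number of directions $j$ for which $x$ and $x+e_j$ lie in different bricks. In \ref{app:bricks} we prove the operator inequality
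\begin{equation}
\fl \epsilon n\leq D+\cE(\epsilon)+\pi^2d/M^2,\qquad\cE(\epsilon)=400^2(\epsilon^2+d\epsilon^3),\qquad\epsilon>0.\label{eq:brick}
\end{equation}
The purpose of the staggering is that the coefficient of $\epsilon^2$ does not grow with $d$.

It remains to bound $W$. For a link $e=uv$, equation (\ref{eq:SL}) with $R=0$, applied to the graph without $e$, gives $G_e(u,v)\leq t\sum_{y\sim u,\,y\neq v}G(y,v)\leq C/d^2$. If $z\neq v$ is a neighbour of $u$, then $G(u,z)G(v,z)\leq C/d^3$ by (\ref{eq:small}). If $z$ is at distance at least two from both ends, we use $2G(u,z)G(v,z)\leq G(u,z)^2+G(v,z)^2$. Thus
\[
W_e(z)\leq t[\omega(z-u)+\omega(z-v)],
\]
where $\omega(0)=C/d^2$, $\omega(z)=C/d^3$ for $|z|_1=1$, and $\omega(z)=3G(z)^2$ otherwise. By (\ref{eq:small}), $\sum_z\omega(z)\leq C_0/d^2$ for some constant $C_0$.

We set $\epsilon=24C_0/d^2$, so that $\cE'=\cE(\epsilon)+\pi^2d/M^2\leq Cd^{-4}$. For any $f$,
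\[
\fl \sum_{{\rm links}\ uv}[f(u)^2+f(v)^2]\leq3\langle f,nf\rangle+2\langle f,Df\rangle\leq\frac3\epsilon\langle f,(D+\cE')f\rangle+2\langle f,Df\rangle.
\]
The last expression is translation invariant. Averaging over translations with the weight $\omega$ gives $W\leq\beta(D+\cE')/4$ for large $d$.

If $1/\chi\geq\beta\cE'$, then $W\leq(\beta D+1/\chi)/4$, and (\ref{eq:IR}) gives $\|W^{1/2}GW^{1/2}\|\leq1/2$. By (\ref{eq:chi}) this applies as soon as $\beta_c-\beta\geq Cd^{-6}$. From (\ref{eq:open}) we conclude that $\beta_c(\cP)\geq\beta_c-Cd^{-6}$. Since $\beta_c\geq1/(2d)$, this proves (\ref{res:brick}).

\subsection{Cells cut from a torus}

The bound (\ref{res:all}) arises because finite cells of $\Z^d$ must be separated by walls. Cells of a torus need no walls. Fix $d\geq2$; constants may now depend on $d$. On the torus of side $L=\ell^{d+1}$, let the links be the bonds from $z$ to $z+e_1$ with $z\in\ell\Z^d$. Let $\cP_\ell$ consist of the individual links and of one cell containing all other bonds. We will show that for large $\ell$
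\begin{equation}
\beta_c(\cP_\ell)<\beta_c,\qquad c\,\ell^d\leq\chi\big(\beta_c(\cP_\ell)\big)\leq C\ell^d,\label{eq:torus}
\end{equation}
where $\chi$ is the susceptibility of $\Z^d$. Hence $T_c(\cP_\ell)\to T_c$. The error is of order $\ell^{-d/\gamma}$ whenever $\chi\asymp(\beta_c-\beta)^{-\gamma}$, which holds with $\gamma=1$ for $d\geq5$ \cite{Aizenman}. This is the scaling predicted by Hastings \cite{Hastings} for the related small-world networks.

Let $\beta<\beta_c$, and let $G_{\rm T}$ and $\chi_{\rm T}$ refer to the full torus. Write $\Phi_R$ for the sum of the coefficients $tG_Q(0,x)$ in (\ref{eq:SL}). By GKS and $2dt\leq2$ we have $\sum_{R<L/3}\Phi_R\leq2\min(\chi,\chi_{\rm T})$. We fix an $R<L/3$ with $\Phi_R\leq6\min(\chi,\chi_{\rm T})/L$.

Suppose first that $\beta<\beta_c(\cP_\ell)$ and $\chi\geq2$. Here $\bar N=2(d-1)\ell^{-d}$, so (\ref{eq:mean}) on the torus gives $\chi_{\rm T}\leq C\ell^d$. Then $\Phi_R\leq1/2$ for large $\ell$. Summing (\ref{eq:SL}) over $\Z^d$ gives $\chi\leq\chi_{\rm T}+\Phi_R\chi$, whence $\chi\leq C\ell^d$. Because $\chi$ diverges at $\beta_c$, this proves the first and last inequalities in (\ref{eq:torus}).

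Suppose next that $\chi\leq c\ell^d$, with $c$ small. Let $I$ be the set of ends of links, and let $\sigma$ and $\sigma_{\rm T}$ be the values of $\max_x\sum_{y\in I}G(x,y)$ on $\Z^d$ and on the torus. At most two points of $I$ lie within $\ell^\infty$ distance $\ell/4$ of $x$. For $\rho=2^i\ell/4$, at most $C(\rho/\ell)^d$ of them lie at a distance in $[\rho,2\rho)$. By MMS, each of these contributes no more than the average of $G$ over the shell $\rho/(2d)<|z|_\infty\leq\rho/d$. The shells are disjoint, so $\sigma\leq2+C\chi/\ell^d$.

Equation (\ref{eq:SL}) gives $\sigma_{\rm T}\leq\sigma+\Phi_R\sigma_{\rm T}$, and hence $\sigma_{\rm T}\leq5/2$. Each further link on a path in $\B(\cP_\ell)$ then multiplies the contribution to the susceptibility by at most $t(\sigma_{\rm T}-1)\leq3/4$. The susceptibility is finite, and (\ref{eq:torus}) follows.

\section{Discussion}

We have determined, up to universal constants, the smallest error in the critical temperature that can be reached by unfolding the cubic lattice into a tree of finite cells. The results are collected in Table \ref{tab}. Hypercubes improve on the Bethe lattice in every dimension, but they leave the order of the error unchanged. Staggered bricks gain three powers of $d$, and no other cells gain more.

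\begin{table}[h]
\centering
\begin{tabular}{l|c}
\hline
Cells & $T_c(\cP)-T_c$\\
\hline\hline
single bonds (Bethe lattice) & $\asymp d^{-1}$\\
hypercubes \cite{MC} & $\asymp d^{-1}$\\
staggered bricks & $\asymp d^{-4}$\\
any finite cells of $\Z^d$ & $\geq cd^{-4}$\\
torus with links at spacing $\ell$ & $\to0$ as $\ell\to\infty$\\
\hline
\end{tabular}
\caption{Errors in the critical temperature of trees of cells with coordination number $2d$.}
\label{tab}
\end{table}

We have not optimised or evaluated the constants. The bricks and tori are too large for direct enumeration, so we obtain no new numerical values for $d=3,4$. The lower bound concerns cells that communicate through single spins. It does not apply to cluster variation approximations, or to trees in which adjacent blocks share several spins.

It would be interesting to know whether $d^4\inf_\cP[T_c(\cP)-T_c]$ has a limit, and which cells are best for $d=2$ and $d=3$. For spin glasses on trees of cells, a problem raised in \cite{MC}, the inequalities used here are not available and a different approach would be needed.

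\appendix

\section{Ising models in high dimensions: Two-point function}\label{app:G}

The estimates in this appendix are of a standard type \cite{Aizenman}, but we need them with constants that are uniform in $d$. Let $J$ be the uniform distribution on the neighbours of the origin, and let $p=2dt\leq2$. Iterating (\ref{eq:SL}) with $R=0$ gives
\[
G\leq\delta+pJ+\Gamma,\qquad\Gamma=p^2J*J*G.
\]
The infrared bound gives $p\hat G\leq1/(1-\hat J)$. With normalised integrals over the Brillouin zone,
\[
\|\Gamma\|_2^2\leq4\Big(\int\hat J^8\Big)^{1/2}\Big(\int(1-\hat J)^{-4}\Big)^{1/2}\leq C/d^2.
\]
Indeed, the first integral is the return probability after eight steps, which is at most $105/(2d)^4$. The second is finite for $d=9$, and by Jensen's inequality it does not increase with $d$.

This proves the first and third bounds in (\ref{eq:small}). For the second, note that $2d(d-1)$ sites are equivalent to $e_1+e_2$, and that $G(2e_1)\leq G(e_1+e_2)$ by MMS. The same two integrals give $2d\beta_c\leq\int(1-\hat J)^{-1}=1+1/(2d)+O(d^{-2})$, so $T_c\geq2d-1-C/d$.

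Next we use
\[
\partial_\beta G(0,y)=2d(G*J*G)(y)+\sum_{\langle uv\rangle}U(0,y,u,v).
\]
By (\ref{eq:U}) and exponential decay, this may be summed over $y$, also with polynomial weights. From (\ref{eq:small}) we have $(G*G)(e_1)\leq2G(e_1)+\sum_{z\neq0}G(z)^2\leq C/d$. Hence (\ref{eq:U}) gives
\[
2d\chi^2(1-C/d)\leq\partial_\beta\chi\leq2d\chi^2.
\]
Integrating from $\beta$ to $\beta_c$ proves (\ref{eq:chi}).

For $\chi_2=\sum_x|x|_2^2G(x)$, the bound $U\leq0$ gives $\partial_\beta\chi_2\leq2d(\chi^2+2\chi\chi_2)$. The ratio $y=\chi_2/\chi^2$ therefore vanishes at $\beta=0$ and obeys
\[
\partial_\beta y\leq2d+(C/d)\,y\,\partial_\beta\log\chi.
\]
It follows that $y\leq2d\beta\chi^{C/d}$, which is at most $4$ when $\chi\leq d^6$ and $d$ is large. By lattice symmetry,
\[
\chi-\hat G(k)\leq\sum_j(1-\cos k_j)\sum_xx_j^2G(x)=\frac{\chi_2\hat D(k)}{2d}\leq\frac{2\chi^2\hat D(k)}{d},
\]
and (\ref{eq:band}) follows.

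\section{Binding by the walls of arbitrary cells}\label{app:walls}

Suppose that (\ref{eq:walls}) fails for all $f$ in the band $\{\hat D\leq b\}$. The idea is that the walls are then a weak potential at the length scale $b^{-1/2}$, and that this weakness propagates to all larger scales. At large scales it contradicts the finiteness of the cells. We fix $\kappa$ below.

Let $S$ be any of the sets of section \ref{sec:fixed}, and let $n(x)$ count its boundary bonds of the form $(x,x+e_j)$. For two corners $u,x$ of a plaquette, $f(u)^2$ is at most $2f(x)^2$ plus four times the sum of the squared differences of $f$ over its bonds. Each bond lies in $2(d-1)$ plaquettes. So (\ref{eq:S}) gives, for $f$ in the band and $b\leq\kappa^2$,
\begin{equation}
\langle f,nf\rangle\leq\frac{8}{d-1}\langle f,Nf\rangle+32\langle f,Df\rangle\leq48\kappa\sqrt b\,\|f\|^2.\label{eq:nband}
\end{equation}

To obtain bounds independent of $d$ we use Ledoux's semigroup argument \cite{Ledoux}. Let $P_r\phi(x)=\Ex\phi(x+X)$, where the $X_j$ are independent Poisson variables of mean $r$. Put $\nabla_j\phi(x)=\phi(x+e_j)-\phi(x)$ and $|\nabla\phi|^2=\sum_j(\nabla_j\phi)^2$. Since $\nabla_jP_r\phi(x)=\Ex[\phi(x+X)(X_j-r)]/r$, Bessel's inequality gives
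\begin{equation}
|\nabla P_r\phi|\leq\|\phi\|_\infty/\sqrt r.\label{eq:grad}
\end{equation}
Differentiating $P_s[(P_{r-s}F)(P_{r-s}\phi)]$ with respect to $s$ gives
\[
\fl P_r(F\phi)-P_rF\,P_r\phi=\int_0^r\rmd s\,P_s\Big[\sum_j\nabla_jP_{r-s}F\;\nabla_jP_{r-s}\phi\Big]\leq2\sqrt r\,\|\phi\|_\infty P_r|\nabla F|.
\]
Taking for $\phi$ the sign of $F-P_rF(x)$, we obtain for bounded $F$
\begin{equation}
\Ex|F(x+X)-P_rF(x)|\leq2\sqrt r\,P_r|\nabla F|(x).\label{eq:cheeger}
\end{equation}

Define $u_r=P_r\ind_S$ and $w_r=\min(u_r,1-u_r)$. We consider operator inequalities of the form
\begin{equation}
w_r\leq\alpha rD+\gamma.\label{eq:H}
\end{equation}
The right-hand side is translation invariant, so any such bound on a function also holds for its averages under $P_s$.

{\em Change of scale.} Suppose that (\ref{eq:H}) holds with $r\geq256$, $\alpha\leq1$ and $\gamma\leq1/8$. Let $R=K^2r$ with $K>1$, and let $Y=u_r(x+X)-\frac12$, where now $X_j$ has mean $R-r$. Then
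\[
\fl w_R(x)-P_{R-r}w_r(x)=\Ex|Y|-|\Ex Y|\leq\min\{{\rm Prob}(Y>0),{\rm Prob}(Y<0)\}.
\]
Let $F$ be $u_r-\frac12$ truncated to $[-\frac1{16},\frac1{16}]$. If $\Ex F(x+X)\leq0$, then
\[
{\rm Prob}(Y>0)\leq{\rm Prob}(|Y|<\textstyle\frac1{16})+16\,\Ex|F-\Ex F|.
\]
Otherwise the same bound holds for ${\rm Prob}(Y<0)$. By (\ref{eq:grad}) we have $|\nabla F|\leq r^{-1/2}\ind[w_r\geq\frac38]$. So (\ref{eq:cheeger}) gives
\begin{equation}
w_R\leq P_{R-r}\big(w_r+33K\,\ind[w_r\geq\textstyle\frac38]\big).\label{eq:scale}
\end{equation}

To bound the indicator, let $\psi$ be $8(w_r-\frac14)$ truncated to $[0,1]$. Its gradient is at most $8r^{-1/2}$ and vanishes where $w_r<\frac18$, so $|\nabla\psi|^2\leq512w_r/r$. We apply (\ref{eq:H}) to $\psi f$, using $w_r\geq\frac14$ on the support of $\psi$, and then to $f$:
\begin{eqnarray*}
\|\psi f\|^2&\leq&8\alpha r\langle\psi f,D\psi f\rangle\leq16\alpha r\langle f,Df\rangle+8192\,\alpha\langle f,w_rf\rangle\\
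&\leq&8208\,\alpha\,\langle f,(rD+\gamma)f\rangle.
\end{eqnarray*}
Since $\ind[w_r\geq\frac38]\leq\psi^2$, equation (\ref{eq:scale}) shows that (\ref{eq:H}) holds at the scale $R$ with
\[
\alpha'=\alpha(1+C_1K)/K^2,\qquad\gamma'=\gamma(1+C_1K\alpha),\qquad C_1=33\cdot8208.
\]
We fix $K$ such that $\alpha'\leq\alpha/2$, and then $\alpha_0\leq1$ such that $\exp(2C_1K\alpha_0)\leq2$. If (\ref{eq:H}) holds for $(r,\alpha,\gamma)=(r_0,\alpha_0,\frac1{16})$ with $r_0\geq256$, it then holds for $(K^{2i}r_0,2^{-i}\alpha_0,\frac18)$, for all $i\geq0$.

{\em Initial scale.} Put $\kappa=\sqrt{\alpha_0}/3072$ and $r_0=1/(\alpha_0b)\geq256$. Equation (\ref{eq:cheeger}) with $F=\ind_S$ gives $w_{r_0}\leq2\sqrt{r_0}P_{r_0}n$. Write $f=f_1+f_2$, where $f_1$ is the projection on the band, so that $\|f_2\|^2\leq\langle f,Df\rangle/b$. The band is translation invariant. From (\ref{eq:nband}) and $w_{r_0}\leq\frac12$ we therefore get
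\[
\fl \langle f,w_{r_0}f\rangle\leq2\langle f_1,w_{r_0}f_1\rangle+\|f_2\|^2\leq\frac{192\kappa}{\sqrt{\alpha_0}}\|f\|^2+\alpha_0r_0\langle f,Df\rangle.
\]
This is the required initial bound, and it holds for every $S$.

{\em Contradiction.} Fix a large $i$ and let $r=K^{2i}r_0$. Choose $S$ to contain so large a box that $u_r>\frac12$ somewhere. As $S$ is finite, $u_r$ tends to zero at infinity. By (\ref{eq:grad}) there is a site with $w_r\geq\frac7{16}$, and $w_r\geq\frac14$ within $\ell^1$ distance $\frac3{16}\sqrt r$ of it. A tent function $f$ supported in this region has $r\langle f,Df\rangle\leq C_d\|f\|^2$. Then (\ref{eq:H}) gives $\frac14\leq C_d2^{-i}\alpha_0+\frac18$, which is false for large $i$. This proves (\ref{eq:walls}).

\section{Binding by the walls of staggered bricks}\label{app:bricks}

We call $n$ a wall function in a set $I$ of coordinates if $n=0$, or if
\[
n(x)=\ind[x_j=a]+\ind[x_j\leq a]\,n^-(x)+\ind[x_j>a]\,n^+(x),
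\]
where $j\in I$, and $n^\pm$ are wall functions in disjoint subsets $I^\pm$ of $I\setminus j$. Let $D_I$ be the part of $D$ in the directions $I$. We prove by induction that
\begin{equation}
\epsilon n\leq D_I+\cE(\epsilon)\qquad\mbox{for all }\epsilon>0.\label{eq:ind}
\end{equation}
For $\epsilon\geq1/400$ this follows from $n\leq d$, so let $\epsilon<1/400$.

Write $\cE=\cE(\epsilon)$ and $\theta=10^{-4}$. Consider the operators $\mathcal B=D_{I^-}$ and $\mathcal A=\mathcal B+\cE-\epsilon n^-$, acting on the coordinates other than $j$. Both are non-negative, the second by induction. We first show that their low-energy states overlap little.

Let $f$ and $g$ be unit vectors in the spectral subspaces $\{\mathcal A\leq\theta\cE\}$ and $\{\mathcal B\leq\theta\cE\}$. We apply the induction hypothesis for $n^-$ at the strengths $2\epsilon$ and $\sqrt\theta\epsilon$. Since $\cE(2\epsilon)\leq8\cE$ and $\cE(\sqrt\theta\epsilon)\leq\theta\cE$, this gives
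\[
\epsilon n^-\leq\mathcal A+7\cE,\qquad\sqrt\theta\,\epsilon n^-\leq\mathcal B+\theta\cE.
\]
Hence $\epsilon\langle f,n^-f\rangle\leq8\cE$ and $\epsilon\langle g,n^-g\rangle\leq2\sqrt\theta\cE$. The identity
\[
\cE\langle g,f\rangle=\langle g,\mathcal Af\rangle-\langle\mathcal Bg,f\rangle+\epsilon\langle g,n^-f\rangle
\]
and the Cauchy-Schwarz inequality now give $|\langle g,f\rangle|\leq2\theta+4\theta^{1/4}<\frac12$. The projections on the two subspaces thus have a sum of norm at most $\frac32$. The complementary projections $\Pi_A$ and $\Pi_B$ therefore satisfy $\Pi_A+\Pi_B\geq\frac12$.

Now regard a function $f$ as a sequence of slices $f_i$, indexed by $i=x_j-a$. Using the induction hypothesis for $n^+$, and dropping $D_{I^+}$ for $i\leq0$, we obtain
\begin{equation}
\fl \langle f,(D_I+\cE-\epsilon n)f\rangle\geq\sum_i\|f_{i+1}-f_i\|^2+\sum_{i\leq0}\langle f_i,\mathcal Af_i\rangle+\sum_{i\geq1}\langle f_i,\mathcal Bf_i\rangle-\epsilon\|f_0\|^2.\label{eq:slices}
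\end{equation}
For any square-summable sequence $(g_i)_{i\geq0}$ and $0<\mu\leq1$, telescoping $\|g_i\|^2$ gives
\[
\frac\mu2\|g_0\|^2\leq\sum_{i\geq0}\|g_{i+1}-g_i\|^2+\mu^2\sum_{i\geq1}\|g_i\|^2.
\]
We take $\mu=4\epsilon$, so that $\mu^2\leq\theta\cE$, and apply this to $g_i=\Pi_Af_{-i}$ and to $g_i=\Pi_Bf_i$. The three sums in (\ref{eq:slices}) then total at least $2\epsilon(\|\Pi_Af_0\|^2+\|\Pi_Bf_0\|^2)\geq\epsilon\|f_0\|^2$. This proves (\ref{eq:ind}).

Next, let $Q$ be a cube with $M$ sites per side, and let $n$ be the function of section \ref{sec:bricks}. The heights used in any direction $j$ are distinct multiples of $M$, so $x_j+1$ takes at most one of these values on $Q$. That height belongs to a single colour of $(j-1)$-dimensional bricks, and at most one brick of this colour meets the projection of $Q$. Thus each new coordinate splits at most one of the existing pieces of $Q$. It follows that $n$ agrees on $Q$ with a wall function.

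Finally we use the IMS localisation formula \cite{IMS}. Let $\psi(x)$ be proportional to $\prod_j\sin(\pi x_j/(M+1))$ on $\{1,\ldots,M\}^d$ and zero elsewhere, with $\|\psi\|=1$. Its translates $\psi_z$ satisfy $\sum_z\psi_z^2=1$, and $\sum_z\psi_z(u)\psi_z(v)=\cos(\pi/(M+1))$ for neighbours $u,v$. Therefore
\[
\sum_z\langle\psi_zf,D\psi_zf\rangle\leq\langle f,Df\rangle+\frac{\pi^2d}{M^2}\|f\|^2.
\]
Applying (\ref{eq:ind}) to each $\psi_zf$ and summing over $z$ gives (\ref{eq:brick}).

\end{document}
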